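\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\Vol}{{\mathrm{Vol}}}

\begin{document}

\title{On the sharpness of the volume bound for coamoebas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Coamoeba, Newton polygon, dimer model, line arrangement, equidistribution}
\subjclass[2020]{Primary 32A60; Secondary 14M25, 52B20, 52C30.}

\begin{abstract}
The complement of the closed coamoeba of a plane curve has at most as many components as twice the area of the Newton polygon. This bound is known to be attained for all triangles and quadrilaterals. We show that for each $m\geq 5$ and almost all lattice polygons with $m$ vertices no curve attains it, and that it can be off by an arbitrarily large factor. For these polygons, no choice of coefficients makes a consistent dimer model a deformation retract of the closed coamoeba.
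\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Feng, He, Kennaway and Vafa~\cite{FHKV} have proposed to recover the dimer model of a toric Calabi-Yau threefold as a deformation retract of the coamoeba of its mirror curve, for suitable coefficients of that curve. A consistent dimer model has as many faces as twice the area of the Newton polygon~\cite[th.~3.1]{Gu}, so the complement of the coamoeba must then have the same number of components. By a theorem of Forsg{\aa}rd and Johansson~\cite{FJ1} it cannot have more; this is the planar case of the volume bound usually attributed to Passare, for which see also~\cite{Ni}. The bound is attained for all triangles and quadrilaterals~\cite[sect.~2 and~5]{FJ2}, and the proposal has been confirmed in examples in~\cite{UY} and~\cite{FU}. Forsg{\aa}rd~\cite{Fo} has shown that the characteristic polynomial of the dimer model is in general the wrong choice of coefficients, and that certain pentagons have no admissible line arrangement. Neither result excludes that some curve attains the bound, and he raised the question for which polygons there is such a curve. To our knowledge it has been open whether there always is one. In this note we prove that from five vertices on there almost never is, see corollary~\ref{cor:almost}.

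\medskip

To state the results we fix some notation. Put $\bbT=\bbR/\bbZ$. For a complex Laurent polynomial $f$ in $n$ variables, the {\em closed coamoeba} $\calC_f\subseteq \bbT^n$ is the closure of the image of the zero locus of $f$ under the map
\[
 \tfrac{1}{2\pi}\arg: \quad (\bbC^*)^n \;\longrightarrow\; \bbT^n.
\]
Let $N(f)$ be the number of connected components of $\bbT^n\setminus \calC_f$. For a lattice polytope $\Delta\subset \bbR^n$ of dimension $n$ we denote by $M(\Delta)$ the maximum of $N(f)$ over all $f$ with Newton polytope $\Delta$, and by $\Vol(\Delta)$ the Euclidean volume multiplied by~$n!$. Except in the appendix we take $n=2$, and all polygons are convex. Thus $M(\Delta)\leq \Vol(\Delta)$, with equality if $\Delta$ has at most four vertices. We will show that
\begin{enumerate}
\smallskip
\item[(a)] the inequality is strict for an explicit pentagon (theorem~\ref{thm:pentagon}) and for almost all lattice polygons with any given number $m\geq 5$ of vertices (corollary~\ref{cor:almost}),

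\smallskip
\item[(b)] it is strict for every polygon with at least $48$ sides no two of which are parallel (theorem~\ref{thm:many}),

\smallskip
\item[(c)] for generic $m$-gons that are not dilates of smaller lattice polygons, the ratio $M(\Delta)/\Vol(\Delta)$ is asymptotically at most an explicit constant which is smaller than one and is $O(m^{-1/2})$ (theorem~\ref{thm:asymptotic}).
\end{enumerate}

\smallskip
\noindent
In all three statements the coefficients of $f$ are arbitrary, including those at interior lattice points. So the proposal of~\cite{FHKV}, read as a statement on deformation retracts of the closed coamoeba, fails for most polygons (corollary~\ref{cor:dimer}). We do not obtain a list of the exceptional polygons which attain the bound, and we do not claim that the constant in (c) is optimal. In higher dimension the appendix determines $M(\Delta)$ exactly for two classes of polytopes.

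\medskip

Our arguments rest on Johansson's index~\cite{Jo} and on the results about it in~\cite{FJ1}, \cite{FJ2} and~\cite{Fo} which are recalled in section~\ref{sec:shell}. The main point is that the index is a sum of sawtooth functions in which the coefficients of $f$ only control the phases, so that equidistribution gives estimates which hold for all coefficients at once. Mean squares of such sums have been used in the study of integral factorial ratios, see for instance~\cite{So}, and the count in lemma~\ref{lem:count} is a variant of the angle count in~\cite{FJ1}. The outcome is reminiscent of Efimov's bounds for exceptional collections of line bundles on toric varieties~\cite{Ef}.

\medskip

\section{The shell and its index} \label{sec:shell}

Let $f=\sum c_\alpha z^\alpha$ have Newton polytope $\Delta$. For a face $\Gamma$ of $\Delta$ we write $f_\Gamma$ for the sum of the terms with $\alpha\in \Gamma$. The union of the coamoebas of the $f_\Gamma$ for the edges~$\Gamma$ is an arrangement of hyperplanes, called the {\em shell}. We regard it both in $\bbT^n$ and as a periodic arrangement in $\bbR^n$. The components of its complement are the {\em cells}, and they are always counted modulo $\bbZ^n$. The following two facts hold for any~$n$.

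\begin{enumerate}
\smallskip
\item[(F1)] A point $\theta$ lies outside $\calC_f$ iff no $f_\Gamma$, including $f$ itself, has a zero in $(\bbC^*)^n$ with argument $2\pi \theta$. See~\cite{Jo} and~\cite{NS}.

\smallskip
\item[(F2)] If a segment in $\bbR^n$ has its endpoints outside $\calC_f$ and meets $\calC_f$, then it meets the shell. Hence every cell contains at most one component of the complement of $\calC_f$. See~\cite[lemma~2.3]{FJ2}.
\end{enumerate}

\smallskip
\noindent
The moment map identifies the nonnegative part of the toric variety of $\Delta$ with the polytope itself. So the function
\[
 F_\theta(x) \;=\; f(e^{x+2\pi i \theta}) \Big/ \sum_{\alpha\in \Delta\cap \bbZ^n} e^{\langle \alpha, x\rangle} \qquad (x\in \bbR^n)
\]
extends to a continuous map $F_\theta: \Delta\to \bbC$, which on the interior of a face $\Gamma$ is given by the same formula for $f_\Gamma$ and $\Gamma$. By (F1) we have $\theta\notin \calC_f$ iff $F_\theta$ has no zero on~$\Delta$. This is an open condition on the coefficients of $f$.

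\medskip

Now let $\Delta$ be a lattice polygon with vertices $v_1,\dots,v_m$ in counterclockwise order, where from now on $m\geq 5$. We write its sides as
\[
 e_i \;=\; v_{i+1}-v_i \;=\; \ell_i\, p_i
\]
with primitive vectors $p_i\in \bbZ^2$ and lattice lengths $\ell_i\geq 1$. The truncation of $f$ to the $i$-th side has the form
\[
 c_{v_i} z^{v_i} \prod_{k=1}^{\ell_i} (1+z^{p_i}/\rho_{ik}) \quad \textnormal{with} \quad \rho_{ik}\in \bbC^*.
\]
Going once around the polygon we see that the product of all the $\rho_{ik}$ is one. So the {\em phases} $\varphi_{ik}=\arg(\rho_{ik})/2\pi\in \bbT$ have sum zero, and the shell consists of the lines $\langle p_i,\theta\rangle = \varphi_{ik}+\frac12$ in $\bbT^2$. It is called {\em simple} if these lines are distinct and no three of them meet in a point.

\medskip

Let $\psi:\bbT\to \bbR$ be the sawtooth function with $\psi(s)=s$ for $|s|<\frac12$ and $\psi(\frac12)=0$. We put
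\[
 S_i(s) \;=\; \sum_{k=1}^{\ell_i} \psi(s-\varphi_{ik}) \quad \textnormal{and} \quad \iota(\theta) \;=\; \sum_{i=1}^m S_i(\langle p_i,\theta\rangle).
\]
Since both the sides and the phases have sum zero, the function $\iota$ takes a constant integer value on each cell, the {\em index} of the cell. For a simple shell the index drops by one when we cross a line of the $i$-th side in a direction in which $\langle e_i,\theta\rangle$ increases.

\begin{lem} \label{lem:simple}
The function $\iota$ vanishes outside $\calC_f$. Furthermore there is a polynomial $g$ with Newton polygon $\Delta$ and with $N(g)=M(\Delta)$ whose shell is simple. This shell has at least $M(\Delta)$ cells of index zero.
\end{lem}

{\em Proof.} If $w$ runs from zero to infinity on the ray with argument $2\pi s$, then the argument of $1+w/\rho_{ik}$ changes by $2\pi \psi(s-\varphi_{ik})$, provided that the ray avoids $-\rho_{ik}$. Hence outside the shell $\iota(\theta)$ is the winding number of $F_\theta$ along the boundary of $\Delta$. It vanishes if $F_\theta$ has no zero on $\Delta$.

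\medskip

Choose $f$ with $N(f)=M(\Delta)$, and a point $\theta_a\in \bbR^2$ over each component of the complement of $\calC_f$. If we rotate the $\rho_{ik}$ by small angles with sum zero, they are still the data of a polynomial $g$ near $f$. A shell can only fail to be simple if a non-trivial integral combination of at most three phases lies in $\frac12\bbZ$. There are at least five phases, so for a general choice of the angles the shell of $g$ is simple. For small angles the points $\theta_a$ lie outside $\calC_g$, and the nearest integers to the numbers $\langle p_i,\theta_a\rangle-\varphi_{ik}$ do not change if the phases are lifted continuously to $\bbR$. These integers determine the cell of $\theta_a$. By (F2) the cells of the $\theta_a$ are distinct modulo $\bbZ^2$ for $f$, so the same holds for $g$. Both remaining claims follow. \qed

\medskip

Note that $M(\Delta)\geq 1$, as one sees by taking positive coefficients. Whenever the shell is simple and $N(f)>0$, our index agrees up to a global sign with the one in~\cite{Jo} and~\cite[sect.~3.1]{Fo}, because both obey the same rule for crossing a line and both vanish outside $\calC_f$. So we may use the following result of~\cite{FJ1} and~\cite[th.~1.1]{Fo}.

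\begin{enumerate}
\smallskip
\item[(F3)] A simple shell has at most $\Vol(\Delta)$ cells of index zero. Equality holds iff all cells satisfy $|\iota|\leq 2$ and all cells with $|\iota|=2$ are triangles.
\end{enumerate}

\smallskip
\noindent
We call a simple shell {\em maximal} if it satisfies these two conditions. By lemma~\ref{lem:simple}, every polygon with $M(\Delta)=\Vol(\Delta)$ has a maximal shell.

\medskip

\section{Two obstructions} \label{sec:obstructions}

The first obstruction comes from the mean square of the index. Let us say that a direction $\pm p$ is {\em unbalanced} if the lattice lengths of the sides of $\Delta$ pointing along $p$ and along $-p$ are different, a missing side being given the length zero.

\begin{thm} \label{thm:many}
If $\Delta$ has at least $48$ unbalanced directions, then $M(\Delta)<\Vol(\Delta)$.
\end{thm}

{\em Proof.} Collecting the terms from parallel sides we write
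$
 \iota(\theta) = \sum_{p} T_p(\langle p,\theta\rangle)
$,
where $p$ runs through pairwise non-parallel primitive vectors. Each $T_p$ has mean zero. For $p\neq q$ the map $\theta\mapsto (\langle p,\theta\rangle, \langle q,\theta\rangle)$ is a surjective endomorphism of $\bbT^2$, so it preserves the Haar measure and the summands are mutually orthogonal. If $p$ is unbalanced, then outside finitely many points $T_p(s)\equiv ds+c$ modulo $\bbZ$ with an integer $d\neq 0$. Thus $T_p$ is uniformly distributed modulo $\bbZ$, and its mean square is at least $\frac{1}{12}$. It follows that
\[
 \int_{\bbT^2} \iota(\theta)^2\, d\theta \;\geq\; \tfrac{48}{12} \;=\; 4.
\]
For a maximal shell the integral is smaller than four, since $|\iota|\leq 2$ on all cells and $\iota=0$ on some of them. \qed

\medskip

For instance this applies to the convex hull of the points $(k,k^2)$ with $0\leq k\leq 48$ and to all its dilates. To reach polygons with few sides we look at individual cells. For $t\in \bbR^m$ consider the possibly empty open polygon
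\[
 Q(t) \;=\; \{\, \theta\in \bbR^2 \mid \langle e_i,\theta\rangle > t_i \textnormal{ for all } i \,\},
\]
and let $L$ be the lattice of all $\lambda\in \ell_1\bbZ\times \cdots \times \ell_m \bbZ$ with $\lambda_1+\cdots+\lambda_m=0$.

\begin{lem} \label{lem:corner}
If $M(\Delta)=\Vol(\Delta)$, then there is a vector $t\in \bbR^m$ with
\[
 t_1+\cdots+t_m \;\leq\; 2-\tfrac m2
\]
such that for each $\lambda\in L$ the polygon $Q(t+\lambda)$ is empty or a triangle.
\end{lem}

{\em Proof.} Take a maximal shell. The function $y\mapsto S_i(y/\ell_i)$ on $\bbR$ has slope one, and in each period of length $\ell_i$ it has $\ell_i$ jumps by $-1$. Enumerate the jumps in increasing order as $t_i(u)$ with $u\in \bbZ$, so that $t_i(u+\ell_i)=t_i(u)+\ell_i$. Then
\[
 S_i(y/\ell_i) \;=\; y-u+c_i \quad \textnormal{for} \quad t_i(u)<y<t_i(u+1)
\]
with a constant $c_i$. The sum of the $c_i$ is an integer because the indices are, and after shifting one of the enumerations we can assume it to be zero. A point $\theta$ with $t_i(u_i)<\langle e_i,\theta\rangle<t_i(u_i+1)$ for all $i$ then has the index $-(u_1+\cdots+u_m)$.

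\medskip

The function $s\mapsto \psi(s+\frac12)$ is odd, so the values of $S_i$ at its jumps have the sum
\[
 \sum_{k,k'} \psi(\varphi_{ik}-\varphi_{ik'}+\tfrac12) \;=\; 0.
\]
Therefore the limits from the right $r_i(u)=t_i(u)-u+c_i$ have the mean $-\frac12$ when $u$ runs through $\bbZ/\ell_i\bbZ$. Choose $u_1,\dots,u_{m-1}$ independently and uniformly among the integers from $1$ to $\ell_1\cdots \ell_m$, and define $u_m$ by $u_1+\cdots+u_m=2$. Each $u_i$ is then uniformly distributed modulo $\ell_i$. So for at least one choice
\[
 \sum_i t_i(u_i) \;=\; 2+\sum_i r_i(u_i) \;\leq\; 2-\tfrac m2,
\]
and we put $t_i=t_i(u_i)$. For $\lambda\in L$ we have $t_i+\lambda_i=t_i(u_i+\lambda_i)$, hence all cells in $Q(t+\lambda)$ have index at most $-2$. By maximality they all have index $-2$. Since adjacent cells have different indices, a non-empty $Q(t+\lambda)$ is a single cell, and again by maximality this cell is a triangle. \qed

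\medskip

Already for small pentagons the lattice $L$ can be too dense to allow this.

\begin{thm} \label{thm:pentagon}
The pentagon $\Delta$ with the vertices
\[
 (0,0), \quad (1,0), \quad (2,15), \quad (0,22), \quad (-1,24)
\]
satisfies $M(\Delta)<\Vol(\Delta)=81$.
\end{thm}

{\em Proof.} The sides are the primitive vectors
\[
 e_1=(1,0), \quad e_2=(1,15), \quad e_3=(-2,7), \quad e_4=(-1,2), \quad e_5=(1,-24).
\]
Suppose that $t$ is as in lemma~\ref{lem:corner}. For $\theta\in \bbR^2$ and $\lambda\in L$ put $\varepsilon_i=\langle e_i,\theta\rangle-t_i-\lambda_i$. The sum of these five numbers is at least $\frac12$, and $\lambda_1,\dots,\lambda_4$ are arbitrary integers. We start from a choice with $\varepsilon_1=\varepsilon_2=0$. This condition is preserved if we change $\lambda_3$ and $\lambda_4$, and also if we add $(0,\frac1{15})$ to $\theta$ and $1$ to $\lambda_2$. In this way $(15\varepsilon_3,15\varepsilon_4)$ runs through a coset in $\bbR^2$ of the lattice
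\[
 \bbZ\cdot (7,2)+15\,\bbZ^2 \;=\; \{\,(x,y)\in \bbZ^2 \mid 4x+y\equiv 0 \bmod 15\,\}.
\]
Such a coset consists of the points $(x_0+x,y_0+y)$ with fixed $x_0,y_0\in (0,1]$ and with integers $x,y$ for which $4x+y$ lies in a fixed class modulo $15$. Each of the numbers $0,\dots,14$ is of the form $4x+y$ with $x,y\geq 0$ and $x+y\leq 5$. So we can achieve
\[
 \varepsilon_3>0, \quad \varepsilon_4>0 \quad \textnormal{and} \quad \varepsilon_3+\varepsilon_4\;\leq\; \tfrac{7}{15},
\]
which forces $\varepsilon_5>0$. Then $Q(t+\lambda)$ is non-empty and has $\theta$ as a vertex, at which sides with the inner normals $e_1$ and $e_2$ meet. If it were a triangle, one of the vectors $-e_3,-e_4,-e_5$ would be a positive linear combination of $e_1$ and $e_2$. But each of them has a negative coordinate. \qed

\medskip

\section{Generic polygons} \label{sec:generic}

The same obstruction applies once the sides of the polygon satisfy no short linear relation apart from the obvious one. We say that a sequence of lattice $m$-gons $\Delta_\nu$ is {\em generic} if it has the following properties, where we suppress the subscript $\nu$ in the notation for the sides.
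\begin{enumerate}
\smallskip
\item[(G1)] The vector of lattice lengths $\ell=(\ell_1,\dots,\ell_m)$ is independent of $\nu$.
\smallskip
\item[(G2)] After rescaling each $\Delta_\nu$ by a positive real factor, the sides converge to those of an $m$-gon $\Delta_\infty$ without parallel sides.
\smallskip
\item[(G3)] For each $a\in \bbZ^m\setminus \bbQ\ell$ we have $a_1p_1+\cdots+a_mp_m\neq 0$ for all large $\nu$.
\end{enumerate}

\begin{thm} \label{thm:generic}
For any generic sequence we have $M(\Delta_\nu)<\Vol(\Delta_\nu)$ for all large~$\nu$.
\end{thm}

{\em Proof.} The image of $\theta\mapsto (\langle p_i,\theta\rangle)_i$ is a closed subgroup of $\bbT^m$ whose annihilator is the group of integral relations between the $p_i$. By (G3) and Weyl's criterion its Haar measure converges weakly to the one of the subtorus with annihilator $\bbZ^m\cap \bbQ\ell$, which is the image of the real hyperplane $\sum \ell_is_i=0$. Hence if $0<\delta<1/m$ and $\nu$ is large, then for every $y\in \bbR^m$ with sum zero there are $\theta\in \bbR^2$ and $\lambda_i\in \ell_i\bbZ$ with
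\[
 |\langle e_i,\theta\rangle-\lambda_i-y_i| \;<\; \delta \quad \textnormal{for all } i.
\]
Summing over $i$ we see that automatically $\lambda\in L$.

\medskip

Let $\varepsilon^0\in \bbR^m$ be the vector with sum one that is proportional to the vector of Euclidean side lengths of $\Delta_\infty$. The polygon $Q(-\varepsilon^0)$ for $\Delta_\infty$ is circumscribed about a circle, so it has $m$ sides. This property is stable under small perturbations and under rescaling. So we can fix $\delta$ such that for large $\nu$ the polygon $Q(-\varepsilon)$ for $\Delta_\nu$ has $m$ sides whenever $|\varepsilon_i-\varepsilon_i^0|<2\delta$ for all $i$.

\medskip

Now assume that $M(\Delta_\nu)=\Vol(\Delta_\nu)$ for some large $\nu$. Take $t$ as in lemma~\ref{lem:corner} and put $\sigma=-\sum t_i\geq \frac12$. For $y=t+\sigma\varepsilon^0$ we get $\theta$ and $\lambda\in L$ as above, and we define $\varepsilon$ by $\sigma\varepsilon_i=\langle e_i,\theta\rangle-\lambda_i-t_i$. Then $|\varepsilon_i-\varepsilon_i^0|<2\delta$, so that
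\[
 Q(t+\lambda) \;=\; \theta+\sigma\, Q(-\varepsilon)
\]
has $m$ sides. This contradicts the lemma. \qed

\medskip

To see that generic sequences describe the typical case, define the {\em upper density} of a set of lattice $m$-gons as the upper limit for $N\to \infty$ of its share among all lattice $m$-gons in the square $[0,N]^2$. We say that a property holds for {\em almost all} lattice $m$-gons if the exceptions have upper density zero.

\begin{lem} \label{lem:density}
Every set of lattice $m$-gons with positive upper density contains a generic sequence. In particular there are generic sequences with $\gcd(\ell_1,\dots,\ell_m)=1$.
\end{lem}

{\em Proof.} We count polygons with a marked first vertex. These are the lattice points in the $N$-fold dilate of a bounded semialgebraic subset of $\bbR^{2m}$ with non-empty interior, so their number is asymptotic to a positive multiple of $N^{2m}$. A given side is divisible by $d$ for $O(N^{2m}/d^2)$ of them, uniformly in $d$. Hence the polygons with some $\ell_i>R$ have upper density $O(1/R)$. The limiting share of those with $|\det(e_i,e_j)|<\delta N^2$ for some $i\neq j$ is the relative volume of a set that shrinks to a null set for $\delta\to 0$. Fix $R$ and $\delta$ such that after removing these two kinds of polygons, our set still has a share bounded away from zero for infinitely many~$N$.

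\medskip

For fixed $\ell$ and $a\notin \bbQ\ell$, the relation $\sum (a_i/\ell_i)e_i=0$ is a non-trivial linear condition on the vertices and holds for only $O(N^{2m-2})$ polygons. So for every $\nu$ one of the remaining polygons, for some large $N$, satisfies no such relation with $\max|a_i|\leq \nu$. This gives (G3), and a subsequence satisfies (G1) and (G2) by compactness.

\medskip

Finally, the polygons with all sides divisible by $d$ have the density $d^{2-2m}$. Since $\sum_{d\geq 2} d^{2-2m}<1$, the above bound for large $d$ shows that the polygons with coprime lattice lengths have positive upper density. \qed

\begin{cor} \label{cor:almost}
For each $m\geq 5$, almost all lattice $m$-gons satisfy $M(\Delta)<\Vol(\Delta)$.
\end{cor}

{\em Proof.} Otherwise the exceptions would by lemma~\ref{lem:density} contain a generic sequence, in contradiction to theorem~\ref{thm:generic}. \qed

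\medskip

For the application to dimer models we only need that a consistent dimer model with characteristic polygon $\Delta$ is a graph in $\bbT^2$ with $\Vol(\Delta)$ faces, see~\cite[th.~3.1]{Gu} and the comparison of consistency conditions in~\cite{IU}.

\begin{cor} \label{cor:dimer}
Let $M(\Delta)<\Vol(\Delta)$, as in theorems~\ref{thm:many} and~\ref{thm:pentagon} or corollary~\ref{cor:almost}. Then for no Laurent polynomial $f$ with Newton polygon $\Delta$ is a consistent dimer model with characteristic polygon $\Delta$ a deformation retract of $\calC_f$.
\end{cor}

{\em Proof.} If a graph $G$ is a deformation retract of $\calC_f$, then the pairs $(\bbT^2,G)$ and $(\bbT^2,\calC_f)$ have the same \v{C}ech cohomology. In degree two, Alexander-Lefschetz duality shows that $G$ has $N(f)<\Vol(\Delta)$ faces. \qed

\medskip

\section{Counting cells of index zero} \label{sec:count}

We now estimate by how much the bound fails. This section does not use (F3). Put $d_{ij}=|\det(e_i,e_j)|$ and
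\[
 D(\Delta) \;=\; \sum_{i<j} d_{ij}.
\]
This is the area of the difference body $\Delta-\Delta$, which is a translate of the zonotope spanned by the $e_i$. The inequality of Rogers and Shephard~\cite{RS} in the plane says that $D(\Delta)\leq 3\,\Vol(\Delta)$, with equality only for triangles.

\medskip

Consider a simple shell. By a {\em crossing} of type $\{i,j\}$ we mean a point of $\bbT^2$ at which a line of the $i$-th side meets a line of the $j$-th side. There are $d_{ij}$ such points. Since we have put $\psi(\frac12)=0$, the four cells around a crossing $\theta$ have the indices
\begin{equation} \label{eq:four}
 \iota(\theta)-\tfrac12(\sigma_i+\sigma_j),
\end{equation}
where $\sigma_i,\sigma_j\in \{\pm 1\}$ are the signs of $\langle e_i,\theta'-\theta\rangle$ and $\langle e_j,\theta'-\theta\rangle$ for $\theta'$ in the cell. In particular $\iota(\theta)$ is an integer. Fix a vector $\xi\in \bbR^2$ which is not parallel to any side. We call the type $\{i,j\}$ {\em aligned} if $e_i$ and $e_j$ lie on the same side of the line $\bbR\xi$, and {\em opposed} otherwise.

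\begin{lem} \label{lem:count}
With notations as above, the following holds. \smallskip
\begin{enumerate}
\item[\em (a)] The number of cells of index zero is the number of aligned crossings with $\iota=0$ plus half the number of opposed crossings with $\iota=\pm 1$. \smallskip
\item[\em (b)] There are $\Vol(\Delta)$ aligned and $D(\Delta)-\Vol(\Delta)$ opposed crossings.
\end{enumerate}
\end{lem}

{\em Proof.} {\em (a)} Each cell in $\bbR^2$ is a bounded convex polygon and has a unique vertex at which $\langle \xi,-\rangle$ is minimal. At a crossing of type $\{i,j\}$ write $\xi=ae_i+be_j$. Exactly one of the four adjacent cells has its minimum there, namely the one for which $\sigma_i$ and $\sigma_j$ are the signs of $a$ and $b$. These signs are different iff the type is aligned. So by~\eqref{eq:four} the cells of index zero correspond to the aligned crossings with $\iota=0$ together with the opposed crossings at which $\iota$ is the sign of $a$. Now take the average of this count and the one for $-\xi$.

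\medskip

{\em (b)} The sides of $\Delta$ that lie on one side of $\bbR\xi$ are consecutive. Together with the chord joining the ends of the chain they bound a possibly degenerate convex polygon, whose area is half the sum of the $d_{ij}$ over all pairs in the chain. The two polygons obtained in this way share the chord and subdivide $\Delta$. Hence the sum of the $d_{ij}$ over the aligned types is $\Vol(\Delta)$. \qed

\medskip

It remains to find the distribution of $\iota$ on the crossings. Let $\mu_i$ be the probability measure on $\bbR$ which gives the weight $1/\ell_i$ to the value of $S_i$ at each of its $\ell_i$ jumps. Denote by $U$ the indicator function of $[-\frac12,\frac12]$, and consider the convolutions
\[
 \mu \;=\; \mu_1*\cdots*\mu_m \quad \textnormal{and} \quad B \;=\; U^{*(m-2)}.
\]
Thus $B$ is a centred cardinal spline that only depends on $m$, whereas $\mu$ depends on the shell. The point of the next lemma is that the answer is the same for all types.

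\begin{lem} \label{lem:distribution}
For a generic sequence with $\gcd(\ell_1,\dots,\ell_m)=1$ and for $k\in \bbZ$, the number of crossings of type $\{i,j\}$ with $\iota=k$ is
\[
 d_{ij}\cdot \bigl((\mu*B)(k)+o(1)\bigr) \quad \textnormal{\em for} \quad \nu\to \infty,
\]
uniformly for all simple shells of $\Delta_\nu$.
\end{lem}

{\em Proof.} We first claim that for uniformly distributed $s\in \bbT$, the value $S_h(s)$ has the density $\mu_h*U$. Indeed $S_h$ increases with slope $\ell_h$ between its jumps, so at a general point $y$ the density is $1/\ell_h$ times the number of upward passages through $y$. By periodicity this number equals the number of jumps which pass downwards through~$y$, and these are the jumps at which $|S_h-y|<\frac12$.

\medskip

Let $J$ be the set of the $m-2$ indices other than $i,j$. By the claim, the function $S(s)=\sum_{h\in J}S_h(s_h)$ on $\bbT^J$ has the continuous density
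\[
 \varrho \;=\; \mu_J*B,
\]
where $\mu_J$ is the convolution of the $\mu_h$ with $h\in J$. Let $H\subset \bbT^J$ be the kernel of the homomorphism $s\mapsto \sum_{h\in J}\ell_hs_h$. The jumps of the $S_h$ define finitely many walls of the form $s_h=\textit{const}$. On any coset of $H$ the function $S$ is locally constant outside these walls, and its values there lie in a single class modulo $\bbZ$. For $y$ in this class, the set where $S=y$ has measure $\varrho(y)$ for the invariant probability measure on the coset. To see this, note that the Haar measure of $\bbT^J$ is the integral of these probability measures over $\bbT^J/H=\bbT$. On each of the boxes cut out by the walls the $S_h$ are affine coordinates. So the box contributes $\prod_{h\in J}\ell_h^{-1}$ times the value at $y$ of the convolution of the indicator functions of the ranges of the $S_h$ on it, which is also its contribution to $\varrho(y)$.

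\medskip

Now fix a line of the $i$-th side and a line of the $j$-th side. For large $\nu$ they are not parallel, and their crossings form a coset of the finite group defined by $\langle p_i,\theta\rangle=\langle p_j,\theta\rangle=0$ in $\bbT^2$. The map $\theta\mapsto (\langle p_h,\theta\rangle)_{h\in J}$ sends this group onto a subgroup $H_\nu\subset H$, because $\sum_{h\in J}e_h=-e_i-e_j$. A character $(a_h)\in \bbZ^J$ is trivial on $H_\nu$ iff there are integers $a_i,a_j$ with
\[
 a_ip_i+a_jp_j+\sum_{h\in J}a_hp_h \;=\; 0.
\]
Suppose that this happens for infinitely many $\nu$. By Cramer's rule, (G1) and (G2) the integers $a_i,a_j$ are bounded, so they are constant on a subsequence. Then (G3) gives $a\in \bbZ^m\cap \bbQ\ell=\bbZ\ell$, whence the character is trivial on $H$. By Weyl's criterion the groups $H_\nu$ therefore equidistribute in $H$.

\medskip

Divide $H$ into finitely many connected pieces of diameter less than $\delta$ whose boundaries are null sets, and translate them to the coset that contains the image of our crossings. Each coordinate $s_h$ is uniformly distributed on this coset. So the pieces which meet a wall have total measure $O(\delta)$, with a constant depending only on~$\ell$, and on all other pieces $S$ is constant. Letting first $\nu\to \infty$ and then $\delta\to 0$ we find, uniformly in the phases, that the share of the crossings of our two lines with $\iota=k$ is
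\[
 \varrho(k-x_i-x_j)+o(1),
\]
where $x_i$ and $x_j$ are the values of $S_i$ and $S_j$ on these lines. All the $\ell_i\ell_j$ pairs of lines have the same number of crossings, and averaging over them amounts to the convolution with $\mu_i*\mu_j$. \qed

\medskip

So the coefficients of the curve only enter through the measure $\mu$, and it turns out that no measure does better than the Dirac mass at the origin.

\begin{thm} \label{thm:asymptotic}
For any generic sequence of $m$-gons with $\gcd(\ell_1,\dots,\ell_m)=1$,
\[
 \limsup_{\nu\to \infty}\; \frac{M(\Delta_\nu)}{\Vol(\Delta_\nu)} \;\leq\; B(0)+B(1)\cdot \Bigl(\frac{D(\Delta_\infty)}{\Vol(\Delta_\infty)}-1\Bigr).
\]
The right hand side is smaller than one, and it is $O(m^{-1/2})$ with an absolute implied constant.
\end{thm}

{\em Proof.} Write $V=\Vol(\Delta_\nu)$ and $D=D(\Delta_\nu)\leq 3V$. For the shell provided by lemma~\ref{lem:simple}, the two previous lemmas give
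\[
 M(\Delta_\nu) \;\leq\; (\mu*g)(0)+o(V),
\]
where
\[
 g(x) \;=\; V\cdot B(x)+\tfrac12(D-V)\cdot \bigl(B(x-1)+B(x+1)\bigr).
\]
Now $g$ is the convolution of $U^{*(m-3)}$ with the step function that equals $V$ for $|x|<\frac12$, equals $\frac12(D-V)$ for $\frac12<|x|<\frac32$ and vanishes elsewhere. Since $0\leq \frac12(D-V)\leq V$, this step function is nonnegative, even and nonincreasing in $|x|$. Convolution with $U$ preserves these properties, so $g$ has its maximum at the origin. As $\mu$ is a probability measure, we get
\[
 (\mu*g)(0) \;\leq\; g(0) \;=\; V\cdot B(0)+(D-V)\cdot B(1),
\]
and the inequality follows because $D/V$ converges to $D(\Delta_\infty)/\Vol(\Delta_\infty)$.

\medskip

For $m\geq 5$ we have $B(1)>0$, and $\Delta_\infty$ is not a triangle. Hence the right hand side is strictly smaller than
\[
 B(0)+2B(1) \;\leq\; \sum_{k\in \bbZ}B(k) \;=\; 1.
\]
It is also at most $3B(0)$, and $B(0)=\int_\bbR (\sin(\pi x)/\pi x)^{m-2}\,dx=O(m^{-1/2})$. \qed

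\medskip

For pentagons we have $B(0)=\frac34$ and $B(1)=\frac18$. If the limit shape is a regular pentagon, then $D/V$ tends to $\sqrt5$ and the bound is $(5+\sqrt5)/8<0.905$. Letting $m$ grow, we obtain from the theorem and lemma~\ref{lem:density}

\begin{cor}
The infimum of $M(\Delta)/\Vol(\Delta)$ over all lattice polygons is zero. \qed
\end{cor}

\medskip

\section{Appendix: Polytopes of higher dimension} \label{sec:higher}

In higher dimension the edges of a polytope can be numerous enough to determine $M(\Delta)$ exactly. Let $\Delta\subset \bbR^n$ be a lattice polytope of dimension $n$ whose edges all have lattice length one, and let $V$ be its set of vertices. Denote by $A\subseteq \bbZ^V$ the group of restrictions of integral affine functions on $\bbZ^n$. For a graph $G$ on $V$ and $\gamma\in \bbR^V$, let $n_G(\gamma)$ be the number of classes $[u]\in \bbZ^V/A$ for which there exists $\theta\in \bbR^n$ such that the numbers
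\[
 a(v) \;=\; \gamma(v)+u(v)+\langle v,\theta\rangle
\]
satisfy $|a(v)-a(w)|<\frac12$ for all edges $vw$ of $G$. We write $E$ for the edge graph of $\Delta$ and $K$ for the complete graph on $V$. The lower bound in the next lemma is a form of the order map for lopsided coamoebas of~\cite{FJ2}.

\begin{lem} \label{lem:higher}
We have $\max_\gamma n_K(\gamma)\leq M(\Delta)\leq \max_\gamma n_E(\gamma)$. In particular both are equalities if any two vertices of $\Delta$ are joined by an edge.
\end{lem}

{\em Proof.} Let $f$ have Newton polytope $\Delta$, and let $2\pi\gamma(v)$ be an argument of $c_v$. For $\theta\in \bbR^n$ outside $\calC_f$ the function $F_\theta$ has a continuous argument on $\Delta$. Its values at the vertices are of the form $2\pi a(v)$ for some $u\in \bbZ^V$, and the class $[u]$ only depends on the component of $\theta$ in $\bbT^n\setminus \calC_f$. Along an edge $vw$ the function $F_\theta$ runs through a line segment in $\bbC^*$, so $|a(v)-a(w)|<\frac12$. If two points give the same class, then after translating one of them by a lattice vector and adjusting the argument we can assume that they give the same $u$. The inequalities for the edges then hold on the whole segment between the two points, which therefore misses the shell. By (F2) the points lie in the same component, and this proves $N(f)\leq n_E(\gamma)$.

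\medskip

Conversely take $f=\sum_{v\in V}e^{2\pi i\gamma(v)}z^v$. If $u$ and $\theta$ satisfy the inequalities for $K$, then all values of $F_\theta$ lie in an open half plane bounded by a line through the origin. So $\theta\notin \calC_f$, and the class attached to $\theta$ is $[u]$. Hence $N(f)\geq n_K(\gamma)$. \qed

\begin{ex}
For $n\geq 2$ the cross polytope $\Delta$ with vertices $\pm b_1,\dots,\pm b_n$, where the $b_i$ form a basis of $\bbZ^n$, satisfies $M(\Delta)=2n$ whereas $\Vol(\Delta)=2^n$.
\end{ex}

{\em Proof.} The numbers $s_i=a(b_i)+a(-b_i)$ do not depend on $\theta$. Each of them lies in a class modulo $\bbZ$ that is fixed by $\gamma$, and the classes $[u]$ correspond bijectively to the vectors $(s_i)$ modulo $\bbZ\cdot(2,\dots,2)$. The inequalities for $E$ imply $|s_i-s_j|<1$. So the vector is determined by its smallest entry, for which there are at most $2n$ possibilities modulo $2\bbZ$. For $\gamma(\pm b_i)=i/2n$ there are exactly $2n$ such vectors. For each of them we can choose $\theta$ with $a(b_i)=a(-b_i)=s_i/2$, and then the inequalities for $K$ hold. Now apply lemma~\ref{lem:higher}. \qed

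\medskip

\end{document}
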